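\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\SN}{\mathcal S_{[N]}}
\newcommand{\SSN}{\mathcal S_{[N]}^{++}}
\newcommand{\DPP}{\mathsf{DPP}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\one}{\mathbf 1}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the Fisher information criterion\\
for determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinantal point processes (DPPs) are a standard model for random subsets
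whose items repel one another. Brunel, Moitra, Rigollet and Urschel determined
the null space of the Hessian of the expected log-likelihood of a DPP, and
concluded that the Fisher information is invertible exactly when the kernel $L$
is irreducible. We give a short, self-contained proof of their theorem in full
generality. In place of an induction along shortest paths and an expansion of
cofactors, it uses one rule of calculus: the formula for the derivative of
$(L+\Diag(x))^{-1}$ with respect to $x$.
\end{abstract}

\section{Introduction}

A discrete determinantal point process (DPP) is a random subset of a finite set
whose probabilities are given by the principal minors of a matrix, called its
kernel. These processes originate in the description of fermions \cite{Mac75}.
In machine learning they serve to select collections of items that do not
resemble each other \cite{KT12}, and there the kernel usually has to be learned
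from data.

How fast it can be learned is governed by the Fisher information. Brunel,
Moitra, Rigollet and Urschel \cite[Theorem~3]{BMRU17a} (see also
\cite{BMRU17b}) proved that the information vanishes in a direction $H$ if and
only if $H$ is zero on every diagonal block of the kernel. This theorem
underlies their central limit theorem for the maximum likelihood estimator and
its refinement by Hu and Shi \cite{HS23}. Later work has examined the
information of DPPs in other coordinates \cite{HY24}, under a cardinality
constraint \cite{HY26}, and for nonsymmetric kernels \cite{GBDK19,GL26}.

The only earlier proof of the theorem that we know of is the original one. It
eliminates the entries $H_{ij}$ by strong induction on the distance from $i$ to
$j$ in the graph of the kernel. Each step restricts to a shortest path and
expands a cofactor as a sum over bijections, in order to show that a single
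term survives. For the converse, $H$ is split into pieces that anticommute with
suitable sign matrices.

In this paper, we prove the theorem (Theorem~\ref{thm:main}) with no induction,
no choice of paths, no cofactors and no decomposition of $H$. We work with the
matrix $R(x)=(L+\Diag(x))^{-1}$. The information vanishes in the direction $H$
exactly when $\Tr(RH)$ does not depend on $x$, and
\[
\partial_j\partial_i\Tr(RH)=2R_{ij}\,(RHR)_{ij}.
\]
Inside a block of $L$, the factor $R_{ij}$ can be cancelled. Hence $RHR$
vanishes on the block, and so does $H$. Thus all the entries of $H$ are handled
together, whatever the shape of the graph.

The matrix $R$ is borrowed from the study of matrices with equal principal
minors. Hartfiel and Loewy \cite{HL84} showed that none of its entries vanishes
identically when $L$ is irreducible, which is the substance of our
Lemma~\ref{lem:pattern}. The resulting reduction to matrices without zero
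entries is also used in \cite{Loe86,Ahm23,CGGR24}. Polynomial forms of the
identities \eqref{eq:rule} and \eqref{eq:square} below, which go back to
Dodgson's determinantal identity, are central to the work of Al~Ahmadieh and
Vinzant \cite{AV22,Ahm23}. Our contribution is to bring these tools to bear on
the Hessian through the formula displayed above. We reprove what we need from
them.

Section~\ref{sec:prelim} introduces DPPs and the matrix $R$, and
Section~\ref{sec:geometry} proves the theorem. These two sections contain the
entire argument. Section~\ref{sec:stat} recalls what the theorem means for
rates of estimation, and the appendix shows that the same calculation
identifies the kernel up to signs.

\subsubsection*{Notation.}
We write $[N]=\{1,\dots,N\}$, $\SN$ for the real symmetric $N\times N$
matrices, and $\SSN$ for the positive definite ones. For $J\subseteq[N]$, the
principal submatrix of $A$ indexed by $J$ is $A_J$, with $\det A_\emptyset=1$.
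The vectors $e_1,\dots,e_N$ form the standard basis, and $\one$ is their sum.

The variable $x$ always ranges over $(0,\infty)^N$. We let $\Diag(x)$ be the
corresponding diagonal matrix, $\partial_k=\partial/\partial x_k$, and
$x^{\bar J}=\prod_{k\notin J}x_k$. We write $f\equiv0$ when $f(x)=0$ for all
$x$. If $f_1,f_2$ are rational functions and $f_1f_2\equiv0$, then
$f_1\equiv0$ or $f_2\equiv0$, because a nonzero polynomial cannot vanish on a
nonempty open set.

\section{Determinantal point processes and $L$-ensembles}
\label{sec:prelim}

For $L\in\SSN$, a random set $Z\subseteq[N]$ has the law $\DPP(L)$, also called
the $L$-ensemble with kernel $L$, if
\begin{equation}\label{eq:law}
\PP[Z=J]=p_J(L):=\frac{\det L_J}{\det(I+L)},\qquad J\subseteq[N].
\end{equation}
Expand $\det(L+\Diag(x))$ by multilinearity in the columns. The term that takes
the columns in $J$ from $L$, and the others from $\Diag(x)$, equals
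$\det(L_J)\,x^{\bar J}$. Therefore
\begin{equation}\label{eq:gf}
\sum_{J\subseteq[N]}p_J(L)\,x^{\bar J}=\frac{\det(L+\Diag(x))}{\det(L+I)}.
\end{equation}
At $x=\one$, this says that the positive numbers $p_J(L)$ sum to one.

\begin{definition}
The \emph{determinantal graph} $\mathcal G_L$ has vertex set $[N]$ and an edge
$\{i,j\}$ whenever $L_{ij}\ne0$. Its connected components are the
\emph{blocks} of $L$. We write $i\sim_Lj$ if $i$ and $j$ lie in the same block
(in particular $i\sim_Li$), and call $L$ \emph{irreducible} if it has only one
block.
\end{definition}

Associate with $L$ the positive definite matrix
\[
R=R(x)=(L+\Diag(x))^{-1},
\]
whose entries are rational functions of $x$. The formula for the derivative of
an inverse reads
\begin{equation}\label{eq:rule}
\partial_kR=-Re_ke_k^\top R,\qquad\text{that is,}\qquad
\partial_kR_{ij}=-R_{ik}R_{kj}.
\end{equation}

\begin{lemma}[cf.\ {\cite[Theorem~1]{HL84}}]\label{lem:pattern}
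We have $R_{ij}\not\equiv0$ if and only if $i\sim_Lj$.
\end{lemma}

\begin{proof}
Inversion preserves block diagonal form, so $L$ and $R$ are block diagonal
along the same partitions of $[N]$. In particular, $R_{ij}\equiv0$ unless
$i\sim_Lj$.

Write $i\approx j$ when $R_{ij}\not\equiv0$. This relation is reflexive and
symmetric because $R(x)\in\SSN$. It is transitive by \eqref{eq:rule}: if
$R_{ik}\not\equiv0$ and $R_{kj}\not\equiv0$, then
$\partial_kR_{ij}\not\equiv0$, so $R_{ij}\not\equiv0$. By construction $R$ is
block diagonal along the equivalence classes, hence so is $L$. No edge of
$\mathcal G_L$ joins two classes, and thus $i\sim_Lj$ implies $i\approx j$.
\end{proof}

\section{Information geometry}
\label{sec:geometry}

\subsection{Definitions}

Fix a kernel $L^*\in\SSN$ and put $p_J^*=p_J(L^*)$. The expected log-likelihood
of an observation from $\DPP(L^*)$ is
\[
\Phi(L)=\sum_{J\subseteq[N]}p_J^*\log p_J(L),\qquad L\in\SSN.
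\]
It is maximal at $L^*$, and the Fisher information is the quadratic form
$H\mapsto-\diff^2\Phi(L^*)(H,H)$ on $\SN$. In this section $R$ is the matrix
associated with $L^*$. Given $H\in\SN$, we set
\[
g_H(x)=\Tr(R(x)H),
\]
and we use dots for the derivatives of $t\mapsto p_J(L^*+tH)$ at $t=0$.

\subsection{The Hessian at a global maximum}

We first express the degeneracy of the Hessian in terms of $g_H$.

\begin{lemma}\label{lem:constant}
For every $H\in\SN$ we have $\diff^2\Phi(L^*)(H,H)\le0$, with equality if and
only if $g_H$ is constant.
\end{lemma}

\begin{proof}
The probabilities sum to one for all small $t$, so $\sum_J\ddot p_J=0$ and
\begin{equation}\label{eq:fisher}
\diff^2\Phi(L^*)(H,H)=\sum_J\Big(\ddot p_J-\frac{\dot p_J^{\,2}}{p_J^*}\Big)
=-\sum_J\frac{\dot p_J^{\,2}}{p_J^*}.
\end{equation}
This is nonpositive, and it is zero exactly when every $\dot p_J$ is zero. Now
put $L=L^*+tH$ in \eqref{eq:gf} and differentiate at $t=0$. Since the
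derivative of $\log\det$ at $A$ in the direction $H$ is $\Tr(A^{-1}H)$,
\[
\sum_J\dot p_J\,x^{\bar J}
=\frac{\det(L^*+\Diag(x))}{\det(L^*+I)}\,\big(g_H(x)-g_H(\one)\big).
\]
The monomials $x^{\bar J}$ are distinct and the ratio of determinants is
positive. So every $\dot p_J$ is zero exactly when $g_H$ is constant.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem~3]{BMRU17a}}]\label{thm:main}
Let $L^*\in\SSN$. The set of $H\in\SN$ with $\diff^2\Phi(L^*)(H,H)=0$ is
\[
\mathcal N(L^*)=\{H\in\SN:\ H_{ij}=0\text{ whenever }i\sim_{L^*}j\}.
\]
Consequently, $\diff^2\Phi(L^*)$ is negative definite if and only if $L^*$ is
irreducible.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:constant}, we must show that $g_H$ is constant if and only if
$H\in\mathcal N(L^*)$. If $H\in\mathcal N(L^*)$, then every term of
$g_H=\sum_{i,j}R_{ij}H_{ij}$ vanishes by Lemma~\ref{lem:pattern}.

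Conversely, suppose that $g_H$ is constant. By \eqref{eq:rule},
$\partial_ig_H=-(RHR)_{ii}$. Applying \eqref{eq:rule} again, and using the
symmetry of $R$ and $H$, we get for all $i,j$, equal or not,
\begin{equation}\label{eq:key}
0\equiv\partial_j\partial_ig_H
=R_{ij}(RHR)_{ji}+(RHR)_{ij}R_{ji}=2R_{ij}\,(RHR)_{ij}.
\end{equation}
Let $B$ be a block of $L^*$. For $i,j\in B$, Lemma~\ref{lem:pattern} gives
$R_{ij}\not\equiv0$, so $(RHR)_{ij}\equiv0$. As $R$ is block diagonal,
\[
0=(RHR)_B=R_BH_BR_B.
\]
The matrix $R_B$ is invertible, so $H_B=0$. Thus $H\in\mathcal N(L^*)$.

Finally, $\mathcal N(L^*)=\{0\}$ if and only if $L^*$ has a single block.
\end{proof}

Formula \eqref{eq:key} has a simple meaning. By \eqref{eq:rule},
\begin{equation}\label{eq:square}
\partial_j\partial_i\log\det(L+\Diag(x))=-R_{ij}^2,
\end{equation}
so \eqref{eq:gf} shows that the law of $Z$ determines the squares of the
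entries of $R$. When the kernel moves with velocity $H$, the matrix $R$ moves
with velocity $-RHR$. If the law is stationary to first order, then so is every
nonzero entry of $R$. Letting $x$ vary removes all the zeros of $R$ that are
not forced by the blocks.

The score $\dot p_Z/p_Z^*=\Tr((L_Z^*)^{-1}H_Z)-g_H(\one)$ has mean zero. Hence
\eqref{eq:fisher} also gives the expression
$-\Var[\Tr((L_Z^*)^{-1}H_Z)]$ for the Hessian found in
\cite[Theorem~2]{BMRU17a}, although we did not need it.

\section{Maximum likelihood estimation}
\label{sec:stat}

For completeness, we pass from Theorem~\ref{thm:main} to rates of estimation by
standard arguments. Let $\hat p$ be the empirical distribution of $n$
independent observations from $\DPP(L^*)$. Let $\hat L$ be a maximizer of
$\sum_J\hat p_J\log p_J(L)$ over $\SSN$, with $\hat L=I$ if there is none.

Denote by $\mathcal D$ the diagonal matrices with diagonal entries $\pm1$. The
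law determines $L$ only up to conjugation by $\mathcal D$
(Proposition~\ref{prop:ident}), so errors are measured by the pseudometric
$\ell(L,L')=\min_{D\in\mathcal D}\|L-DL'D\|_F$, where $\|\cdot\|_F$ is the
Frobenius norm. Part (i) below also follows from the central limit theorem in
\cite{BMRU17a}.

\begin{proposition}\label{prop:rates}
Let $L^*\in\SSN$.
\begin{itemize}
\item[(i)] If $L^*$ is irreducible, then $\ell(\hat L,L^*)=O_{\PP}(n^{-1/2})$.
\item[(ii)] Otherwise, there are $a>0$ and kernels $L_n\to L^*$ with the
following property. For large $n$, every estimator has error at least
$an^{-1/4}$ with probability at least $1/4$ under one of the two kernels
$L^*$, $L_n$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $p(L)=(p_J(L))_J$, and let $\KL$ be the Kullback--Leibler divergence.

(i) For $\delta>0$, the set of kernels with $p_\emptyset(L)\ge\delta$ and
$p_{[N]}(L)\ge\delta$ is compact in $\SSN$, because on it
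$\det(I+L)\le1/\delta$ and $\det L\ge\delta$. Hence a maximizer exists as soon
as $\hat p_\emptyset,\hat p_{[N]}>0$, which holds with probability tending to
one. On that event,
\[
\KL(\hat p,p(\hat L))\le\KL(\hat p,p^*)
\le\sum_J\frac{(\hat p_J-p_J^*)^2}{p_J^*}.
\]
The last sum has mean $(2^N-1)/n$. Pinsker's inequality and the triangle
inequality give $\|p(\hat L)-p^*\|_1=O_{\PP}(n^{-1/2})$. By the same
compactness and Proposition~\ref{prop:ident}, $\ell(\hat L,L^*)\to0$ in
probability. By \eqref{eq:fisher} and Theorem~\ref{thm:main}, the differential
of $p$ at $L^*$ is injective. Since $p(DLD)=p(L)$ for $D\in\mathcal D$, there
is $C$ such that $\ell(L,L^*)\le C\|p(L)-p^*\|_1$ whenever $\ell(L,L^*)$ is
small enough. This proves (i).

(ii) Take $H\in\mathcal N(L^*)$ with $\|H\|_F=1$. All $\dot p_J$ vanish, so
$p(L^*+tH)-p^*=O(t^2)$ and $\KL(p(L^*+tH),p^*)=O(t^4)$. Put
$L_n=L^*+2an^{-1/4}H$. If $a$ is small and $n$ is large, Pinsker's inequality
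shows that the laws of the sample under $L^*$ and $L_n$ are within $1/2$ in
total variation. Moreover $\ell(L_n,L^*)=2an^{-1/4}$ for large $n$, because
$\mathcal D$ is finite. No estimate can have error less than $an^{-1/4}$ for
both kernels, so the two probabilities in (ii) sum to at least $1/2$.
\end{proof}

\appendix

\section{Identifiability of the kernel}

The following known result (\cite{ES80}, \cite[Theorem~4.1]{Kul12}) is used
only in Section~\ref{sec:stat}. Its proof is the global counterpart of that of
Theorem~\ref{thm:main}, and is close to arguments in \cite{Ahm23}.

\begin{proposition}\label{prop:ident}
Two kernels $L,L'\in\SSN$ satisfy $\DPP(L)=\DPP(L')$ if and only if $L'=DLD$
for some $D\in\mathcal D$.
\end{proposition}

\begin{proof}
Conjugation by $D$ preserves principal minors, and hence the law. Conversely,
suppose that the laws agree, and let $R,R'$ be associated with $L,L'$. By
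\eqref{eq:gf} and \eqref{eq:square},
$(R'_{ij}-R_{ij})(R'_{ij}+R_{ij})\equiv0$. Thus
$R'_{ij}=\varepsilon_{ij}R_{ij}$ for constant signs
$\varepsilon_{ij}=\varepsilon_{ji}$. For $i,j,k$ in one block of $L$, apply
$\partial_k$ and cancel $R_{ik}R_{kj}$, which Lemma~\ref{lem:pattern} allows.
This gives $\varepsilon_{ij}=\varepsilon_{ik}\varepsilon_{kj}$. Choose one
index $k$ in each block, and set $D_{ii}=\varepsilon_{ik}$ for $i$ in that
block. Both $R$ and $R'$ vanish outside the blocks, so $R'=DRD$. Inverting
yields $L'=DLD$.
\end{proof}

\end{document}
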